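\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}

\title[Optimal Correction of Ocean Tide Frequency Offsets]{Ocean Mass Redistribution \& the Optimal Correction of Frequency Offsets Between Distant Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smallest error that can be guaranteed when ocean tides are removed from a clock comparison is determined. The inputs are any tide model, the uplift of each clock, and the tidal gravity field up to degree $L$. If the model's mass error is equivalent to a surface layer of density at most $\sigma$, an explicit filter leaves a fractional frequency error of at most $(8\pi GR\sigma/c^2)\tan\frac{\pi}{4L+8}$ between any two clocks. For even $L$ no method can guarantee less. The filter is asymptotically optimal on long and on short baselines, and optimal up to an absolute factor on all baselines. No rheology is assumed.

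For a model error of 10~cm of water and exact data to degree 60, the bound is $1.5\times10^{-19}$. The worst case of the model-only corrections now in use is at least $2.4\times10^{-18}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how accurately the frequency offset caused by ocean tides can be removed from a clock comparison, when neither the tides nor the Earth's interior are known exactly. The question is answered by constructing a correction, bounding its error, and proving that the bound is the best possible.

Tides move water, the water bends the Earth, and both change the potential at a clock. Czopek \cite{Czopek} considered the attraction of the water. He estimated its effect as $4\pi GR\sigma/c^2$ for a layer of density $\sigma$, computed offsets of order $10^{-19}$ at national laboratories, and found them too small to matter in 2012. Voigt, Denker and Timmen \cite{Voigt} included the deformation of the Earth. Tidal potentials have now been observed with optical clocks \cite{Stahl,Hou}, and the ocean's contribution is part of the analysis. It is obtained by convolving a tide model with the Green's function of a spherical Earth \cite{Farrell}, for example FES2022 with PREM in \cite{Hou}.

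The accuracy of such models is put at a few parts in $10^{19}$ \cite{Delva}. This is an estimate and not a bound. In Cornwall and Brittany the observed uplift of one constituent differs from the PREM prediction by 2--3~mm \cite{Bos}, which alone is 2--3 parts in $10^{19}$.

Measurements can replace part of the model. Satellite positioning gives tidal uplift to 0.2--0.3~mm \cite{Wang}, and satellite gravimetry gives the long wavelengths of the tidal potential \cite{MayerGurr}.\footnote{Schr\"oder, Stellmer and Kusche \cite{Schroder} combine the same instruments in the opposite direction. They simulate the use of clocks and uplift data to validate non-tidal satellite gravity fields.} But how should these data be used, and how much error must remain?

Weighting harmonics to control a truncation error is an old idea in geodesy \cite{VS}, and the worst-case formulation used here is that of optimal recovery \cite{MR}. For one clock the problem reduces to mean approximation on an interval, where A.~A.~Markov's classical interpolation argument applies \cite[Ch.~3]{DL}. Solyanik \cite{Solyanik} recently treated the Green's function of the spherical Laplacian in the same norm, through the same passage to sine polynomials that is used below. The quantity that is actually observed involves two clocks. Its kernel has two singularities and in general no axis of symmetry, so Markov's argument does not apply. Theorem~\ref{thm:two}, the main result, treats this case. To my knowledge neither it nor the resulting clock correction has been given before.

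\section{Fractional Frequency Error Estimate}
\label{sec:estimate}

How wrong could a tidal correction be? Let $V$ be the change of the gravitational potential at a fixed point, counted positive near added mass. Let $u$ be the uplift of the clock. The standard first-order offset \cite{Voigt} is
\begin{equation}\label{eq:y}
y=-\frac{V-gu}{c^2}.
\end{equation}
Both terms are taken in the frame of the centre of mass of the Earth and oceans. Since $u$ is measured, only $V$ has to be predicted. Let $V_{\rm mod}$ be the prediction of any tide and Earth model, and let $T=V-V_{\rm mod}$ be its error.

Take a sphere of radius $R=6385$~km, which encloses the solid Earth and the oceans. A mass inside this sphere has the same exterior potential as the layer obtained by spreading it over the sphere with the Poisson kernel. So all errors of the model, in the water and in the rock, are equivalent to one surface layer. Write its density as $\sigma s(x)$, where $x$ is a unit vector. With $\langle\cdot\rangle$ denoting the mean over the sphere,
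\begin{equation}\label{eq:T}
\frac{T(x)}{c^2}=Y\,\K s(x),\qquad Y=\frac{4\pi GR\sigma}{c^2},\qquad
\K s(x)=\langle f_x\,s\rangle .
\end{equation}
Here $f(t)=(2-2t)^{-1/2}$, and for any function $F$ on $[-1,1)$ the symbol $F_x$ means $x'\mapsto F(x\cdot x')$. All Legendre coefficients of $f$ equal 1. The parts of degree $n$ are therefore related by $T_n/c^2=Ys_n/(2n+1)$.

The one assumption is an error budget,
\begin{equation}\label{eq:budget}
|s|\le1 .
\end{equation}
It may be imposed at each instant, or on the complex amplitude of one constituent. The proofs cover both cases. Numerical values will use $\sigma=102$~kg/m$^2$, the 10~cm of sea water used in \cite{Czopek}, so that $Y=6.08\times10^{-18}$. They scale linearly with $\sigma$. Until Section~\ref{sec:discussion} the clocks are placed on the sphere and the measurements are taken to be exact.

Because $\langle f_x\rangle=1$, the error at one clock is at most $Y$. This is Czopek's expression. To do better, suppose that the harmonics of $V$ are known up to degree $L$. Then $s_0,\dots,s_L$ are known. A \emph{method} is any rule, linear or not, that estimates the offset from the model, these harmonics and the uplifts. No relation between the uplifts and $s$ is assumed.

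For clocks at $A$ and $B$, separated by an angle $\psi\in(0,\pi]$, the smallest error that a method can guarantee is $Y\varepsilon_L(\psi)$, where
\begin{equation}\label{eq:minimax}
\varepsilon_L(\psi)=\inf_{\Phi}\ \sup_{|s|\le1}\ \bigl|\K s(A)-\K s(B)-\Phi(s_0,\dots,s_L)\bigr| .
\end{equation}
This quantity does not increase with $L$. Conservation of mass and the choice of frame give $T_0=T_1=0$ without any measurement. So present corrections, even if they are granted perfect uplifts, are methods with $L=1$.

\section{Methods}
\label{sec:methods}

The objective is to choose weights $w_0,\dots,w_L$ for the correction
\begin{equation}\label{eq:filter}
\widehat y(A)=-\frac1{c^2}\Bigl[V_{\rm mod}(A)+\sum_{n=0}^{L}w_n\,(V-V_{\rm mod})_n(A)-g\,u(A)\Bigr].
\end{equation}
Put $p=\sum_{n\le L} w_nP_n$ and $q=f-p$. By \eqref{eq:T} and the addition theorem,
\begin{equation}\label{eq:err}
\widehat y(A)-y(A)=Y\langle q_A\,s\rangle .
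\end{equation}
The polynomial $p$ should therefore be close to $f$ in the mean.

Set $N=L+2$, and let $U=U_{N-1}$ be the Chebyshev polynomial with $U(\cos\theta)=\sin N\theta/\sin\theta$. Choose $p$ to interpolate $f$ at the $L+1$ zeros $\cos(j\pi/N)$ of $U$. Two constants will recur:
\[
\tau_L=\tan\frac{\pi}{4N},\qquad
C_N=\frac1{2N}\Bigl(\tan\frac{3\pi}{4N}+\tan\frac{\pi}{4N}\Bigr).
\]
Since $\tan x/x$ increases, $\tau_L\le1/N$ and $N^2C_N\le4C_2=2\sqrt2<3$.

\begin{lemma}\label{lem:q}
With $\ell=2\sin(\theta/2)$,
\begin{equation}\label{eq:q}
q(\cos\theta)=\frac{\sin N\theta}{\sin\theta}\,J(\ell),\qquad
0<J(\ell)\le\frac{C_N}{\ell^2},\qquad |J'(\ell)|\le\frac{2C_N}{\ell^3}.
\end{equation}
The function $\sgn U_A$ has no harmonics of degree at most $L$, and
\begin{equation}\label{eq:tau}
\langle|q_A|\rangle=\K(\sgn U_A)(A)=\tau_L .
\end{equation}
\end{lemma}

\begin{proof}
Let $t=\cos\theta$ and $z=1+\xi^2/2$, so that $\ell^2+\xi^2=2(z-t)$. Then
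\[
f(t)=\frac1\ell=\frac2\pi\int_0^\infty\frac{d\xi}{2(z-t)} .
\]
The interpolant of $1/(z-t)$ at the zeros of $U$ is $\frac{U(z)-U(t)}{U(z)(z-t)}$, and the remainder is $\frac{U(t)}{U(z)(z-t)}$. Integration gives the formula for $q$, with
\[
J(\ell)=\frac2\pi\int_0^\infty\frac{d\xi}{(\ell^2+\xi^2)\,U(z)}>0 .
\]
The bounds on $J$ and $J'$ follow from $\ell^2+\xi^2\ge\ell^2$ and the substitution $\xi=2\sinh(\eta/2)$, which gives
\[
\frac2\pi\int_0^\infty\frac{d\xi}{U(z)}
=\frac1\pi\int_0^\infty\frac{\sinh(3\eta/2)+\sinh(\eta/2)}{\sinh N\eta}\,d\eta=C_N .
\]
The last step uses $\int_0^\infty\frac{\sinh a\eta}{\sinh N\eta}\,d\eta=\frac\pi{2N}\tan\frac{\pi a}{2N}$ for $|a|<N$.

The sine series of $\sgn\sin N\theta$ contains only multiples of $N$. If $P$ has degree at most $L$, then $P(\cos\theta)\sin\theta$ is a sine polynomial of degree less than $N$. Hence $\int_{-1}^1P\sgn U\,dt=0$, and the zonal function $\sgn U_A$ has no harmonics of degree at most $L$. Finally, $q$ has the sign of $U$, and $f(\cos\theta)\sin\theta=\cos(\theta/2)$. So
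\begin{align*}
\langle|q_A|\rangle=\langle f_A\sgn U_A\rangle
&=\frac12\int_0^\pi\cos\frac\theta2\,\sgn\sin N\theta\,d\theta\\
&=2\sin\frac\pi{4N}\sum_{j=0}^{N-1}(-1)^j\cos\frac{(2j+1)\pi}{4N}=\tan\frac\pi{4N}.\qedhere
\end{align*}
\end{proof}

The weights can be written down in closed form. They do not depend on the site or on the Earth model.

\begin{lemma}\label{lem:w}
For $0\le n\le L$, with $(-1)!!=0!!=1$,
\begin{gather}
w_n=(2n+1)\sum_{0\le j\le (L-n)/2}b_{n+1+2j}\,\frac{(2j-1)!!\,(2n+2j)!!}{(2j)!!\,(2n+2j+1)!!},\label{eq:w}\\
b_m=\frac1{2N}\Bigl(\cot\frac{(2m-1)\pi}{4N}+\cot\frac{(2m+1)\pi}{4N}\Bigr),\notag
\end{gather}
and $0<w_n<1$. If $w_n=0$ for $n>L$, then $1-w_n\le(2n+1)\tau_L$ for all $n$.
\end{lemma}

\begin{proof}
Write $p(\cos\theta)\sin\theta=\sum_{m=1}^{N-1}b_m\sin m\theta$. This equals $\cos(\theta/2)$ at $\theta_j=j\pi/N$ for $1\le j<N$. Discrete sine inversion gives
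\[
b_m=\frac1N\sum_{j=1}^{N-1}\Bigl[\sin\bigl((m-\tfrac12)\theta_j\bigr)+\sin\bigl((m+\tfrac12)\theta_j\bigr)\Bigr].
\]
For $\alpha=(m\pm\frac12)\pi/N$ one has $\cos N\alpha=0$, and so $\sum_{j=1}^{N-1}\sin j\alpha=\frac12\cot\frac\alpha2-\frac12\sin N\alpha$. The two values of $\sin N\alpha$ cancel, which gives the stated $b_m$.

Now $w_n=(n+\frac12)\sum_m b_mI_{mn}$, where $I_{mn}=\int_0^\pi P_n(\cos\theta)\sin m\theta\,d\theta$. Heine's sine series for $P_n$ \cite[\S4.9]{Szego} states that $I_{mn}$ is twice the ratio of double factorials in \eqref{eq:w} when $m=n+1+2j$ with $j\ge0$, and is zero otherwise. This proves \eqref{eq:w}.

Because $0<\cot x<1/x$ on $(0,\pi/2)$,
\[
0<b_m<b_m^\infty=\frac{8m}{\pi(4m^2-1)} .
\]
The $b_m^\infty$ are the sine coefficients of $\cos(\theta/2)$. By Parseval's identity, $(n+\frac12)\sum_{m\ge1}b_m^\infty I_{mn}$ is the $n$th Legendre coefficient of $f$, which is 1. Since $I_{mn}\ge0$, it follows that $0<w_n<1$. Lastly, $1-w_n=(2n+1)\langle q_A(P_n)_A\rangle\le(2n+1)\tau_L$ by \eqref{eq:tau}.
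\end{proof}

Lower bounds use the usual device of optimal recovery \cite{MR}. Call $s$ \emph{invisible} if $|s|\le1$ and $s_0=\dots=s_L=0$. Then $s$ and $-s$ produce the same data, so any method errs on one of them by at least the size of the signal:
\begin{equation}\label{eq:inv}
\varepsilon_L(\psi)\ge|\K s(A)-\K s(B)|=|\langle(q_A-q_B)s\rangle| .
\end{equation}
The same holds for a single clock. Both layers can be realized as loads on a rigid Earth, for which the uplifts are zero and reveal nothing.

\section{Results}

The offset at a single clock is considered first.

\begin{theorem}\label{thm:one}
Under \eqref{eq:budget}, the correction \eqref{eq:filter} with the weights \eqref{eq:w} satisfies
\[
|\widehat y(A)-y(A)|\le\frac{4\pi GR\sigma}{c^2}\,\tan\frac{\pi}{4L+8}
\]
at every point $A$. No method has a smaller worst-case error.
\end{theorem}

\begin{proof}
The bound follows from \eqref{eq:err} and \eqref{eq:tau}. By Lemma~\ref{lem:q} the layer $\sgn U_A$ is invisible, and its signal at $A$ is $Y\tau_L$.
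\end{proof}

For two clocks, the worst-case error of the same filter is $Y\varepsilon_L^w(\psi)$, where
\[
\varepsilon^w_L(\psi)=\langle|q_A-q_B|\rangle .
\]
Could a method designed for the particular baseline do much better? The next theorem shows that it could not. All constants in $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:two}
For all $L\ge0$ and $0<\psi\le\pi$,
\[
\varepsilon_L(\psi)\le\varepsilon_L^w(\psi)\le2\tan\frac{\pi}{4L+8}.
\]
\begin{enumerate}
\item[(a)] For antipodal clocks, $\varepsilon_L(\pi)=2\tau_L$ if $L$ is even, and $\varepsilon_L(\pi)=2\tau_{L+1}$ if $L$ is odd.
\item[(b)] For every odd integer $m\ge\pi/\psi$,
\[
\varepsilon_L(\psi)\ge2\tau_{L+m}-2mC_N .
\]
In particular, both $\varepsilon_L(\psi)$ and $\varepsilon_L^w(\psi)$ equal $\dfrac{\pi}{2N}+O\Bigl(\dfrac1{N^2\psi}\Bigr)$.
\item[(c)] If $N\psi\le1$, both equal $\dfrac\psi\pi\log\dfrac1{N\psi}+O(\psi)$.
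\item[(d)] The ratio $\varepsilon_L^w(\psi)/\varepsilon_L(\psi)$ is bounded by an absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:tau} and the triangle inequality. Throughout the proof $e=(A-B)/|A-B|$, so that $e\cdot A=-e\cdot B=\sin(\psi/2)$.

\medskip
(a) For even $L$ the invisible layer $\sgn U_A$ is odd under $x\mapsto-x$. Its signals at $A$ and $-A$ are $\tau_L$ and $-\tau_L$, so \eqref{eq:inv} applies. For odd $L$, a harmonic of degree $L+1$ takes equal values at $A$ and $-A$. The filter of order $L+1$ then uses only degrees up to $L$, which gives $\varepsilon_L(\pi)\le2\tau_{L+1}$. Conversely, $\varepsilon_L(\pi)\ge\varepsilon_{L+1}(\pi)=2\tau_{L+1}$.

\medskip
(b) The worst layers for the two clocks will be joined by a polynomial partition of unity, which keeps them invisible. Let
\[
\lambda=\frac{\sin(\pi/2m)}{\sin(\psi/2)}\le1,\qquad
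\alpha(x)=\arcsin(\lambda\,e\cdot x),\qquad
\chi^\pm=\frac{1\pm\sin m\alpha}{2}.
\]
Since $m$ is odd, $\chi^\pm$ are polynomials of degree $m$ in $x$. They are nonnegative and add up to 1. Also $\alpha(A)=-\alpha(B)=\pi/2m$.

The function $\alpha$ is 1-Lipschitz on the sphere, because $\arcsin(\lambda\sin\beta)$ has derivative at most 1 in the latitude $\beta$ about $e$. So at an angle $\theta$ from $A$,
\[
\chi^-=\sin^2\frac{m(\alpha-\alpha(A))}2\le\min\Bigl(1,\ m^2\sin^2\frac\theta2\Bigr).
\]
Put $\vartheta=\arcsin(1/m)$. Then \eqref{eq:q} gives
\begin{equation}\label{eq:leak}
\langle|q_A|\chi^-\rangle\le\frac{C_N}8\int_0^\pi\min\Bigl(m^2,\ \frac1{\sin^{2}(\theta/2)}\Bigr)d\theta
=\frac{mC_N}4\Bigl(\frac\vartheta{\sin\vartheta}+\cos\vartheta\Bigr)\le\frac{mC_N}2 .
\end{equation}
The last step is $\vartheta+\sin\vartheta\cos\vartheta\le2\sin\vartheta$, which follows by comparing derivatives. By symmetry the same bound holds for $\langle|q_B|\chi^+\rangle$.

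Let $s^A(x)=\sgn U_{L+m+1}(A\cdot x)$, and define $s^B$ likewise. By Lemma~\ref{lem:q} these have no harmonics of degree at most $L+m$. Their products with $\chi^\pm$ therefore have none of degree at most $L$. Hence
\[
s=\chi^+s^A-\chi^-s^B
\]
is invisible. Writing $s=s^A-\chi^-(s^A+s^B)$ and using \eqref{eq:leak},
\[
\K s(A)=\tau_{L+m}-\langle q_A\,\chi^-(s^A+s^B)\rangle\ge\tau_{L+m}-mC_N .
\]
Writing $s=-s^B+\chi^+(s^A+s^B)$ gives the same bound for $-\K s(B)$. The inequality in (b) now follows from \eqref{eq:inv}.

The smallest admissible $m$ is at most $3\pi/\psi$. Together with $\tan x\ge x$ and $C_N<3/N^2$, this gives
\begin{equation}\label{eq:long}
\varepsilon_L(\psi)\ge\frac\pi{2N}-\frac{8m}{N^2}\ge\frac{\pi}{2N}-\frac{76}{N^2\psi}.
\end{equation}
Since $2\tau_L=\pi/2N+O(N^{-3})$, the asymptotic statement follows.

\medskip
(c) Let $D$ be the cap of angular radius $2/N$ about the midpoint of the arc $AB$. Three contributions are estimated.

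First, a point outside $D$ is at an angle of at least $1/N$ from every point of the arc. Put $Q(\theta)=q(\cos\theta)$. Differentiating \eqref{eq:q} and using $|U|\le N$ on $[-1,1]$ gives
\[
|Q'(\theta)|\sin\theta\le\frac{2NC_N}{\ell^2}+\frac{2C_N}{\ell^3}.
\]
Move the pole of $q$ along the arc from $B$ to $A$, and use $\ell\ge2\theta/\pi$. This yields
\begin{equation}\label{eq:out}
\langle|q_A-q_B|\,1_{D^c}\rangle\le\frac\psi2\int_{1/N}^\pi|Q'|\sin\theta\,d\theta=O(\psi N^2C_N)=O(\psi).
\end{equation}

Second, Bernstein's inequality gives $|\frac d{d\theta}P_n(\cos\theta)|\le n$. Since $0<w_n<1$, it follows that $|p_A-p_B|\le N^2\psi$. The cap covers at most $1/N^2$ of the sphere, so
\begin{equation}\label{eq:poly}
\langle|p_A-p_B|\,1_D\rangle\le\psi .
\end{equation}

Third, take polar coordinates $(\theta,\varphi)$ about the midpoint, with $A$ at $\varphi=0$. A cap of radius $\theta_0$ about $A$ contributes $\sin(\theta_0/2)$ to $\langle f_A\rangle$. So the region $\theta\le2\psi$ contributes $O(\psi)$ to $\langle|f_A-f_B|\rangle$. For $2\psi\le\theta\le2/N$, the chords $\ell_A,\ell_B$ from $x$ to the clocks are comparable to $\theta$ and equal $\theta\,[1+O(\psi/\theta+\theta^2)]$. They satisfy $\ell_B^2-\ell_A^2=4\sin(\psi/2)\sin\theta\cos\varphi$. Thus
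\[
f_A-f_B=\frac{\ell_B^2-\ell_A^2}{\ell_A\ell_B(\ell_A+\ell_B)}
=\frac{\psi\cos\varphi}{\theta^2}\Bigl[1+O\Bigl(\frac\psi\theta+\theta^2\Bigr)\Bigr].
\]
Integrating against $\sin\theta\,d\theta\,d\varphi/4\pi$ gives
\begin{equation}\label{eq:in}
\langle|f_A-f_B|\,1_D\rangle=\frac\psi\pi\log\frac1{N\psi}+O(\psi).
\end{equation}
Equations \eqref{eq:out}--\eqref{eq:in} prove the claim for $\varepsilon_L^w$.

For the lower bound, let $M$ be the even one of $N$ and $N+1$. The layer $s=\pm\sgn U_{M-1}(e\cdot x)$ is invisible. It changes sign on the great circle $e\cdot x=0$, and next at latitudes $\pm\pi/M$. Since $2/N<\pi/M$, the overall sign can be chosen so that $s=\sgn(e\cdot x)=\sgn(f_A-f_B)$ on $D$. By \eqref{eq:out} and \eqref{eq:poly}, the right side of \eqref{eq:inv} then differs from \eqref{eq:in} by $O(\psi)$.

\medskip
(d) If $N\psi\ge100$, then \eqref{eq:long} gives $\varepsilon_L\ge0.8/N$, while $\varepsilon_L^w\le2/N$. By (c) there is an absolute $c_0>0$ such that the ratio is at most 2 when $N\psi\le c_0$. In the remaining range put $N'=\lceil100/\psi\rceil\ge N$. Then $\varepsilon_L\ge\varepsilon_{N'-2}\ge0.8/N'\ge\psi/130$, while $\varepsilon_L^w\le2/N\le2\psi/c_0$.
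\end{proof}

Part (b) is useful at realistic degrees. For $L=60$ and $\psi\ge60^\circ$, the choice $m=3$ gives
\[
0.0217\le\varepsilon_{60}(\psi)\le\varepsilon^w_{60}(\psi)\le0.0254 .
\]
Part (a) with $L=0$ turns the estimate of \cite{Czopek} into an exact statement. On a rigid Earth, the largest two-clock offset from any mass-conserving load bounded by $\sigma$ is $2(\sqrt2-1)Y$.

Are the weights needed? The obvious alternative is to substitute the measured harmonics for those of the model, which means $w_n=1$ for $n\le L$. Test it on the layer $s=\cos m\theta$, where $\theta$ is the angle from $A$ and $m=L+1$. Comparing leading coefficients, the part of $s$ above degree $L$ is $\frac12 4^m\binom{2m}m^{-1}P_m(\cos\theta)$. Since $\binom{2m}m\le4^m/\sqrt{\pi m}$, plain substitution leaves an antipodal error of at least
\begin{equation}\label{eq:plain}
Y\,\frac{\sqrt{\pi(L+1)}}{2L+3}\qquad(L\text{ even}).
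\end{equation}
So its worst case falls no faster than $L^{-1/2}$, against $L^{-1}$ for the filter. Table~\ref{tab} evaluates these formulas.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Information & One clock, & Antipodal pair, & Antipodal pair,\\
 & optimal & optimal & plain substitution\\
\hline
$L=0$ & 25.2 & 50.3 & \\
$L=1$ (model only) & 16.3 & 24.2 & \\
$L=10$ & 3.98 & 7.97 & $\ge15.5$\\
$L=30$ & 1.49 & 2.98 & $\ge9.5$\\
$L=60$ & 0.77 & 1.54 & $\ge6.8$\\
\hline
\end{tabular}
\medskip
\caption{Worst-case fractional frequency errors in units of $10^{-19}$, for a budget of 10~cm of water. For even $L$ the optimal antipodal entry bounds the error of every pair of clocks. It improves on the model-only entry by a factor of 8 at $L=30$ and nearly 16 at $L=60$.}
\label{tab}
\end{table}

\section{Discussion}
\label{sec:discussion}

Tide models are worst in shallow seas. Does a large error in a distant sea spoil the correction? It does very little, because the remainder $q$ is concentrated near the clock. By \eqref{eq:q}, the region beyond an angle $\theta_0$ contributes at most $\frac14C_N\cot(\theta_0/2)$ to $\langle|q_A|\rangle$. At $L=60$, an error of ten times the budget, everywhere beyond $10^\circ$ from a clock, adds no more than $7.2\times10^{-20}$ at that clock.

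How do errors in the solid Earth enter the budget? For this conversion, treat the Earth as a ball of radius $R$ with a non-increasing density $\rho(r)$, central density $\rho_c$ and mean density $\bar\rho$. Let $v$ be the error of the modelled displacement. It produces a density error $-\rho\,\nabla\!\cdot v-v_r\rho'$, where $\rho'$ includes the jumps at interfaces and at the surface. The Poisson kernel is positive with mean 1. Spreading a layer from radius $r$ onto the sphere therefore multiplies a bound on its density by at most $(r/R)^2$. If the error in the height of water of density $\rho_w$ is at most $H$, integration over $r$ shows that \eqref{eq:budget} holds with
\begin{equation}\label{eq:convert}
\sigma=\rho_wH+\sup|v_r|\,\frac2{R^2}\int_0^R\rho\,r\,dr+\sup|\nabla\!\cdot v|\,\frac{\bar\rho R}3 .
\end{equation}
At fixed mass the integral is largest for a uniform core of density $\rho_c$. The coefficient of $\sup|v_r|$ is thus at most $\rho_c^{1/3}\bar\rho^{2/3}$, which is below $7400$~kg/m$^3$ for the Earth. A displacement error of 1~mm uses at most 7.4~kg/m$^2$ of the budget, and a dilatation error of $10^{-9}$ uses 12~kg/m$^2$. No constitutive law has been used.

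The error from an incorrect stiffness can also be bounded without knowing $v$. Let the spherical reference Earth respond to a force $F$ according to $\A_0(u_0,\cdot)=F$. Here $\A_0$ is its static elastic-gravitational energy form \cite{DT}, assumed positive definite modulo rigid motions. Write $\|v\|^2=\A_0(v,v)$. Let $k_n$ be the tidal Love numbers of this Earth, and assume that $(2n+1)^2k_n\le\kappa$ for $n\ge2$.\footnote{The decay $k_n=O(n^{-2})$ can be seen in Kelvin's homogeneous incompressible sphere of rigidity $\mu$, where $k_n=\frac{3}{2(n-1)}\bigl[1+\frac{(2n^2+4n+3)\mu}{n\rho gR}\bigr]^{-1}$.}

\begin{proposition}\label{prop:stiff}
Suppose that the true Earth has the same density and the same load, but responds according to a form $\A$ with
\[
|\A(v,v')-\A_0(v,v')|\le\delta\,\|v\|\,\|v'\|,\qquad\delta<1 .
\]
This allows lateral variations, anisotropy and complex anelastic moduli. Let $\mathcal E=\frac12\|u_0\|^2$ be the deformation energy of the reference Earth. For $L\ge1$, the resulting error in \eqref{eq:filter} at any clock is at most
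\[
\frac{\delta}{1-\delta}\,\frac1{c^2}\Bigl(\frac{2G\kappa\,\mathcal E\,\tau_L}{R}\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $u_0+v$ be the true displacement. Subtracting the two equations gives $\A_0(v,v)=(\A_0-\A)(u_0+v,v)$. Hence $\|v\|\le\frac\delta{1-\delta}\|u_0\|$.

For $n\ge2$, let $\phi_n=(G/R)(r/R)^nP_n(A\cdot x)$. The potential of degree $n$ that $v$ produces at $A$ is $F_n(v)=\int\rho\,v\cdot\nabla\phi_n\,d^3r$. Let $z_n$ solve $\A_0(z_n,\cdot)=F_n$. This is the response to the tidal potential $\phi_n$, so by the definition of $k_n$ it produces the potential $k_n\phi_n$ on the sphere. Therefore $\A_0(z_n,z_m)=F_m(z_n)$ is $Gk_n/R$ for $m=n$ and zero otherwise.

Degrees 0 and 1 contribute nothing in the centre of mass frame. By orthogonality and the Cauchy--Schwarz inequality, the remaining error in the potential is
\[
\Bigl|\sum_{n\ge2}(1-w_n)F_n(v)\Bigr|\le\|v\|\Bigl(\frac GR\sum_{n\ge2}k_n(1-w_n)^2\Bigr)^{1/2}.
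\]
By Lemma~\ref{lem:w}, the last sum is at most $\kappa\sum_{n\ge1}\min\bigl(\tau_L,\frac1{2n+1}\bigr)^2$. Splitting it at $M=\lceil1/(2\tau_L)\rceil$ bounds it by $\kappa\,[(M-1)\tau_L^2+1/(4M)]\le\kappa\tau_L$.
\end{proof}

The correction is linear, so imperfect measurements simply add terms to these bounds. An uplift error adds $1.1\times10^{-19}$ per millimetre at each clock, or 2--3 parts in $10^{20}$ at the accuracy reported in \cite{Wang}. Errors $e_n$ in the satellite harmonics add $\sum w_ne_n/c^2$. Since $0<w_n<1$, no degree is amplified. A real clock also lies up to 30~km below the enclosing sphere. In that case $V_{\rm mod}$ is evaluated at the clock, and the sum in \eqref{eq:filter} on the sphere above it. The extra error is the integral of the model's radial gravity error between the two points, divided by $c^2$. This is at most $3.4\times10^{-21}$ per $\mu$Gal.

Does the remaining error accumulate? For a constituent of angular frequency $\omega$, integration gives a time error of at most $2Y\varepsilon^w_L/\omega$ over any interval, however long. For the semidiurnal lunar tide and $L=60$ this is 2.2~fs between any two clocks. The model-only worst case is at least 34~fs. The bound grows with the period, so long-period constituents cost more for the same budget.

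These are worst-case statements, and no data have been processed here. The budget is a hypothesis about the model, and a good model may have typical errors far below its worst case. Optimality refers to a uniform budget over the whole sphere; a known coastline or a known rheology could lower the optimum. Whether a particular satellite solution is accurate enough at a given degree has to be judged from its own errors $e_n$. The exact value of $\varepsilon_L(\psi)$ for $N\psi$ near 1 remains open.

\section{Conclusion}

With measured uplifts and a tidal gravity field to degree $L$, the ocean tide offset between any two clocks can be corrected to within $2Y\tan\frac{\pi}{4L+8}$, and for even $L$ this guarantee cannot be improved. One fixed set of weights is asymptotically optimal on both long and short baselines. For a model error of 10~cm of water, degree 60 lowers the worst case from at least $2.4\times10^{-18}$ to $1.5\times10^{-19}$, before measurement errors are added. The tidal entry in a clock's uncertainty budget can then be derived from a stated bound on the model's mass error.

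\end{document}
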